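\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\oM{\overline{\mathcal M}}
\def\cM{\mathcal M}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\B{{\boldsymbol B}}
\def\C{{\boldsymbol C}}
\def\D{\mathsf D}
\def\R{\mathsf R}
\def\FZ{\mathsf{FZ}}
\def\Bo{\mathcal B}
\def\cA{\mathcal A}
\def\d{\partial}
\def\tl{\widetilde\ell}
\def\tr{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\title{Degenerations of semisimple field theories\\ and the Faber--Zagier relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a family of semisimple cohomological field theories degenerates, the
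Givental--Teleman formula acquires poles, and their coefficients are
tautological relations. We prove that on the moduli space $\cM_{g,n}$ of
nonsingular curves, in every degree where the tautological ring can be nonzero
for $g\ge1$, all such relations are Faber--Zagier relations. The family may
have any rank and any normal base. It need not have a unit or an Euler field,
and nothing is assumed about its discriminant. In particular, the limit may be
nowhere semisimple.

The main new ingredient is a bound for the $R$-matrix in terms of the handle
element. The bound also shows that a limit of semisimple theories with no simple
point in its generic quantum spectrum is concentrated in degree $g-1$ on
$\cM_{g,n}$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Overview}

Pandharipande, Pixton, and Zvonkine \cite{PPZ} proved the relations conjectured
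in \cite{Pix} by applying the Givental--Teleman formula to a semisimple
deformation of Witten's 3-spin class. Their paper closes with the observation
that the formula diverges as the deformation is turned off, and that the
relations are what cancels the divergence. The same mechanism produces relations
from every degenerating family of semisimple cohomological field theories
(CohFTs). One wants to know whether some other family gives more.

Janda \cite{J1,J2} studied the poles which appear at a smooth point of the
discriminant of a Frobenius manifold. He showed that for a large class of
theories, including the $r$-spin theories and the equivariant theories of
projective spaces, they give only consequences of the 3-spin relations. Genlik
and Janda \cite{GJ} recently extended this work to reach Chiodo's classes and
the negative $r$-spin relations of \cite{CGG}. These results hold on
$\oM_{g,n}$.

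Meanwhile, the 3-spin relations have turned out to be incomplete on
$\oM_{g,n}$, see \cite{CKPPPS} and \cite{OAI}. For nonsingular curves the
question remains open. The Faber--Zagier conjecture \cite[Conjecture 2]{PP}
predicts that there are no further relations on $\cM_g$. It holds for $g\le23$
by Faber's calculations and for $g=25$ by Pixton's recent work \cite{Pix25}.

We do not prove the Faber--Zagier conjecture. We prove what it predicts about
the method of \cite{PPZ}: on nonsingular curves, \emph{no} degeneration of
semisimple CohFTs over a normal base produces a new relation. To my knowledge,
this is the first result of its kind with no hypothesis on how the family
degenerates.

\subsection{The Faber--Zagier relations}

Let $\mathsf S_n=\Q[\kappa_1,\kappa_2,\ldots,\psi_1,\ldots,\psi_n]$, graded by
complex degree. For $2g-2+n>0$, it maps to the Chow and cohomology rings of
$\cM_{g,n}$. We use the convention $\kappa_k=\pi_*(\psi_{n+1}^{k+1})$ on
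$\oM_{g,n}$. For a series $f=\sum f_kz^k$, write
$$\{f\}_\kappa=\sum_{k\ge0}f_k\kappa_k\,,\qquad \kappa_0=2g-2+n\,.$$
With the signs of \cite{PPZ}, the series of Faber and Zagier are
$$\B_0(T)=\sum_{m\ge0}\frac{(6m)!}{(2m)!(3m)!}(-T)^m,\qquad
\B_1(T)=\sum_{m\ge0}\frac{1+6m}{1-6m}\,\frac{(6m)!}{(2m)!(3m)!}(-T)^m .$$
Put $\C_{3j}=T^j\B_0$, $\C_{3j+1}=T^j\B_1$, and
$$\Psi=\C_0+p_1\C_1+p_3\C_3+p_4\C_4+p_6\C_6+\cdots .$$
Let $A=(\alpha_1,\ldots,\alpha_n)\in\Z_{\ge0}^n$ and let $\mu$ be a partition,
both without entries congruent to $2$ modulo $3$. Let
$\mathsf F^d_{g,A,\mu}\in\mathsf S_n^d$ be the degree $d$ part of the
coefficient of $p^\mu$ in
$$\exp\big(-\{\log\Psi\}_\kappa\big)\prod_{j=1}^n\C_{\alpha_j}(\psi_j)\,.$$

\begin{definition}
The space $\FZ^d_{g,n}\subset\mathsf S^d_n$ is spanned by those
$\mathsf F^d_{g,A,\mu}$ for which $3d-(g-1)-|A|-|\mu|$ is positive and even.
\end{definition}

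These are the restrictions to $\cM_{g,n}$ of the relations of \cite{Pix}, and
for $n=0$ they are the original relations of Faber and Zagier. They hold in
cohomology \cite{PPZ} and in Chow \cite{PP,J3}.

For $g\ge1$, all of $\mathsf S^d_n$ vanishes on $\cM_{g,n}$ when $d\ge g$
\cite{Loo95,Ion,FP}. So only the degrees $d\le g-1$ are in question.

\subsection{Families of cohomological field theories}

Let $B$ be a Noetherian domain containing $\Q$, with fraction field $K$. Let $V$
be a free $B$-module of rank $N$, and let $\eta$ be a symmetric form on $V$
with invertible determinant. A \emph{CohFT over $B$} is a system
$$\Omega_{g,n}\in H^*(\oM_{g,n},\Q)\otimes(V^*)^{\otimes n},\qquad n\ge1,\quad 2g-2+n>0,$$
satisfying the usual symmetry and gluing axioms \cite[Section 0.5]{PPZ}. We do
not impose the unit axiom. Let $\bullet$ be the product on $V$ defined by
$\Omega_{0,3}$. We call $\Omega$ \emph{generically semisimple} if
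$V\otimes\overline K\cong\overline K{}^N$ as an algebra.

In that case, let $e_1,\ldots,e_N$ be the idempotents and
$\epsilon_1,\ldots,\epsilon_N$ the dual basis of characters. We write
$$a_i=\epsilon_i(a)\,,\qquad \sigma_i=\eta(e_i,e_i)^{-1}.$$
The \emph{handle element} $\sigma=\sum\sigma_ie_i$ is the image of $\eta^{-1}$
under the product, so it lies in $V$.

By Teleman's classification \cite{Tel}, $\Omega=RT\omega$ over $\overline K$.
Here $\omega$ is the topological part, $R$ is a symplectic $R$-matrix, and $T$
is a translation, acting as in \cite[Section 2]{PPZ}. See also \cite{CGG} for
this form of the statement in the absence of the unit axiom. Write
$$\ell_i(z)=\epsilon_i\circ R^{-1}(z)\,,\qquad T(z)=z\sum_i(1-v_i(z))\,e_i\,,\qquad v_i(0)=1 .$$
The symplectic condition gives
\begin{equation}\label{symp}
\eta^{-1}\big(\ell_i(z),\ell_i(-z)\big)=\sigma_i\,.
\end{equation}
For $\mathbf a=(a^1,\ldots,a^n)\in V^n$, the restriction of
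$\Omega_{g,n}(\mathbf a)$ to $\cM_{g,n}$ is the image of the formal expression
\begin{equation}\label{formal}
\R_{g,n}(\mathbf a)=\sum_{i=1}^N\R^{(i)}_{g,n}(\mathbf a),\qquad
\R^{(i)}_{g,n}(\mathbf a)=\sigma_i^{g-1}\exp\big(-\{\log v_i\}_\kappa\big)\prod_{j=1}^n\ell_i(\psi_j)(a^j).
\end{equation}
We use \eqref{formal} for $n=0$ as well. As we will see in
Section~\ref{stable}, its degree $d$ part $\R^d_{g,n}(\mathbf a)$ lies in
$\mathsf S_n^d\otimes K$.

\subsection{Polar relations}

\begin{definition}
A \emph{polar relation} of $\Omega$ is an element
$$(\mathrm{id}\otimes\chi)\,\R^d_{g,n}(\mathbf a)\in\mathsf S^d_n\,,$$
where $\mathbf a\in V^n$ and $\chi:K\to\Q$ is a $\Q$-linear map vanishing on $B$.
\end{definition}

For $n\ge1$, polar relations vanish in $H^*(\cM_{g,n},\Q)$ because
$\Omega_{g,n}$ has coefficients in $B$.

\begin{theorem}\label{main}
Let $\Omega$ be a generically semisimple CohFT over a normal Noetherian domain
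$B\supset\Q$. For all $g$, $n$, and $d\le g-1$, the polar relations of $\Omega$
in degree $d$ lie in $\FZ^d_{g,n}$.
\end{theorem}

Equivalently, $\R^d_{g,n}(\mathbf a)$ has coefficients in $B$ modulo
$\FZ^d_{g,n}$. Although $\Omega$ is only given in cohomology, we obtain the
following consequence.

\begin{corollary}
For $g\ge1$ and $B$ normal, all polar relations hold in the Chow ring of $\cM_{g,n}$.
\end{corollary}

The proof also constrains the limits themselves. Suppose $B$ is a discrete
valuation ring with residue field $k_0$, and let $\overline\Omega$ be the special
fiber of $\Omega$. The \emph{generic quantum algebra} of $\overline\Omega$ is
its big quantum algebra over an algebraic closure $k$ of the fraction field of
$k_0[[\tau^1,\ldots,\tau^N]]$.

\begin{theorem}\label{gap}
Let $\Omega$ be generically semisimple over a discrete valuation ring
$B\supset\Q$. If the generic quantum algebra of $\overline\Omega$ has no direct
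factor isomorphic to $k$, then for $g\ge1$ the restriction of
$\overline\Omega_{g,n}$ to $\cM_{g,n}$ is of pure degree $g-1$.
\end{theorem}

\subsection{Strategy of proof}

We enlarge the base by the formal Frobenius manifold of $\Omega$. By normality,
it is then enough to study the poles of \eqref{formal} along each prime divisor.
Reduction to codimension one is used in the same way by Milanov \cite{Mil} and
Janda \cite{J2}.

We show that along any divisor, each idempotent is of one of two kinds.
\begin{enumerate}
\item[(i)] The coefficients of $z^k$ in $v_i$ and $\ell_i$ are no more singular
than $\sigma_i^{-k}$. The factor $\sigma_i^{g-1}$ in \eqref{formal} then absorbs
all poles in degrees $d\le g-1$.
\item[(ii)] It is one of two idempotents which collide exactly as in the 3-spin
theory. The poles are then Faber--Zagier relations.
\end{enumerate}
The dichotomy is the new point. For a divisor which is preserved by the flat
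vector fields, genus 0 cannot control the odd part of $\log v_i$. We control it
by Faber's formula for the $\lambda_g\lambda_{g-1}$ integrals and a reduction
modulo primes. For the other divisors, we use derivations of the spectral cover
and one integral in genus 1.

Three of our tools have antecedents. The derivations are the Hamiltonian vector
fields of Hertling's theory of $F$-manifolds \cite{Her}. The genus 1 residue is
that of the $G$-function of a dihedral Frobenius manifold \cite{Her,Str}. The
treatment of case (ii) is an algebraic version of Janda's comparison with the
3-spin theory \cite{J2}. Since we have neither convergence nor a unit, we give
proofs of all three.

\subsection{Plan of the paper}

Section~\ref{shift} contains the reduction to divisors and the differential
equations. Invariant divisors are treated in Section~\ref{inv} and transverse
divisors in Section~\ref{trans}. In Section~\ref{double}, we analyze double
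points and prove Theorems~\ref{main} and~\ref{gap}.

\section{The shifted theory}\label{shift}

\subsection{Stable cohomology}\label{stable}

In any fixed range of degrees, $\mathsf S_n\to H^*(\cM_{G,n},\Q)$ is an
isomorphism for large $G$ \cite{MW,Loo96}. Since $\ell_j(0)(e_i)=\delta_{ij}$,
formula \eqref{formal} gives, in that range,
\begin{equation}\label{extract}
\R^{(i)}_{g,n}(\mathbf a)=\sigma_i^{g-G}\;\Omega_{G,n+1}(\mathbf a,e_i)\Big|_{\cM_{G,n+1},\ \psi_{n+1}=0}\,.
\end{equation}
In particular, $v_i$ and $\ell_i$ are defined over any field over which $e_i$ is.

Let $\delta\in B$ be the determinant of multiplication by $\sigma$. The vector
$\sum\sigma_i^{g-G}e_i$ lies in $V[1/\delta]$. Summing \eqref{extract} over $i$,
we see that $\R_{g,n}(\mathbf a)$ has coefficients in $B[1/\delta]$ and commutes
with every specialization under which $\delta$ stays nonzero.

\subsection{Reduction to a divisor}\label{reduction}

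A normal Noetherian domain is the intersection of its localizations at primes of
height one. So for Theorem~\ref{main} we may assume that $B$ is a discrete
valuation ring. Choose a basis of $V$, let $\tau$ be the vector with coordinates
$\tau^1,\ldots,\tau^N$, and set $\widehat B=B[[\tau^1,\ldots,\tau^N]]$. The shift
$$\Omega^\tau_{g,n}(\mathbf a)=\sum_{m\ge0}\frac1{m!}\,p_{m*}\Omega_{g,n+m}(\mathbf a,\tau,\ldots,\tau)$$
is a generically semisimple CohFT over $\widehat B$, where $p_m$ forgets the last
$m$ points. By Section~\ref{stable}, Theorem~\ref{main} for $\Omega^\tau$ implies
Theorem~\ref{main} for $\Omega$. From now on, all notation refers to
$\Omega^\tau$, which we simply call $\Omega$.

We call the elements of $V$ \emph{constant} vectors. Each constant vector $a$
defines a $B$-linear derivation $\d_a$ of $\widehat B$, and
\begin{equation}\label{push}
\d_a\Omega_{g,n}(\mathbf a)=p_{1*}\Omega_{g,n+1}(\mathbf a,a)\qquad\text{for }\mathbf a\in V^n .
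\end{equation}

The ring $\widehat B$ is regular, hence normal. Fix a prime
$\mathfrak p=(t)\subset\widehat B$ of height one. Let $\D$ be the completion of
the maximal unramified extension of $\widehat B_{\mathfrak p}$, with residue
field $k$. Then
$$L=\bigcup_{e\ge1}\D[t^{\pm1/e}]$$
is algebraically closed. Let $|\cdot|$ be its absolute value. We say that $f$
has \emph{order} $q$ if $|f|=|t|^q$, and is \emph{integral} if $|f|\le1$. We
write $f\approx f'$ if $|f-f'|<|f|$. Vectors and covectors are measured by their
largest coordinate in the chosen basis of $V$. Eigenvalues of integral matrices
are integral, so
$$|\epsilon_i|\le1,\qquad|\sigma_i|\le1,\qquad|\sigma_ie_i|=|\eta^{-1}\epsilon_i|\le1 .$$
Our task is to show that $\R^d_{g,n}(\mathbf a)$ is integral modulo
$\FZ^d_{g,n}\otimes L$ for $d\le g-1$.

The derivations $\d_a$ extend to $\D$ and to $L$. We define $\d_b$ for all
$b\in V_L$ by linearity, and put
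$$\nu(b)=\d_bt\,,\qquad\|b\|=\max\big(|b|,\,|\nu(b)/t|\big).$$
An element of order $q$ can be written $f=t^q\sum_{j<e}f_jt^{j/e}$ with
$f_j\in\D$ and $f_0$ a unit. Hence
\begin{gather}
|\d_bf|\le\|b\|\,|f|\,,\label{der1}\\
\d_bf\approx q\,\nu(b)f/t\qquad\text{if }q\ne0\text{ and }|\nu(b)/t|>|b|\,.\label{der2}
\end{gather}
We call the divisor \emph{invariant} if $\nu\equiv0$ modulo $t$, and
\emph{transverse} otherwise.

\begin{definition}
The index $i$ is \emph{tame} if $v_i(\sigma_iz)$ and $\ell_i(\sigma_iz)$ have
integral coefficients.
\end{definition}

If $i$ is tame, then
\begin{equation}\label{tame}
\text{the degree $d$ coefficients of $\R^{(i)}_{g,n}(\mathbf a)$ have absolute value}\le|\sigma_i|^{g-1-d}.
\end{equation}
If $|\sigma_i|=1$, then $e_i$ is integral, and $i$ is tame by \eqref{extract}
with $n=0$ and $n=1$.

\subsection{Differential equations}

Fix an index $i$ and omit it from $v$, $\ell$, $\epsilon$. Write
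$$\log v=\sum_{k\ge1}c_kz^k,\qquad\tl=\ell/v,\qquad\theta=\sum_{k\ge0}\theta_kz^k,$$
where the covectors $\theta_k$ are
$$\theta_0(b)=-\frac{\d_b\sigma_i}{2\sigma_i}\,,\qquad\theta_k(b)=\d_bc_k\quad(k\ge1).$$
The following lemma is a form of the quantum differential equation.

\begin{lemma}\label{ode}
We have $\tl=\epsilon-z\theta$. For $a\in V_L$ and constant $b$,
\begin{equation}\label{ric}
\tl(a\bullet b)=\tl(a)\,\tl(b)-z\,\d_a\tl(b)\,.
\end{equation}
\end{lemma}

\begin{proof}
We may take $a$ constant. We work in the stable range, with $G$ large. Let
$\kappa^\circ_k=\kappa_k-\sum\psi_j^k$ be the classes pulled back from $\cM_G$, and
let $\Theta_i=\sigma_i^{G-1}\exp(-\sum c_{i,k}\kappa^\circ_k)$. On $\cM_{G,n}$,
$$\Omega_{G,n}(b^1,\ldots,b^n)=\sum_i\Theta_i\prod_j\tl_i(\psi_j)(b^j)\,.$$
Let $\mathcal U\subset\oM_{G,n+1}$ be the universal curve over $\cM_{G,n}$, with
relative canonical class $\mathsf K$ and sections $D_j$. We have
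$\mathsf K|_{D_j}=\psi_j=-D_j|_{D_j}$. The class
$\Omega_{G,n+1}(b^1,\ldots,b^n,a)$ is given by the formula above away from the
sections, and by the gluing axiom on them. Since $\psi_j$ is not a zero divisor
in the stable range, the Gysin sequence shows that on $\mathcal U$ it equals
\begin{multline*}
\sum_i\Theta_i\Big[\,\tl_i(\mathsf K)(a)\prod_j\tl_i(\psi_j)(b^j)\\
+\sum_jD_j\,\frac{\tl_i(\psi_j)(a)\,\tl_i(\psi_j)(b^j)-\tl_i(\psi_j)(a\bullet b^j)}{\psi_j}
\prod_{m\ne j}\tl_i(\psi_m)(b^m)\Big].
\end{multline*}
Define
$$\gamma_i=\d_a\log\Theta_i-p_{1*}\tl_i(\mathsf K)(a),\qquad
\beta_i(z)(b)=\d_a\tl_i(b)-\frac{\tl_i(a)\tl_i(b)-\tl_i(a\bullet b)}z\,.$$
Then \eqref{push} reads
$$\sum_i\Theta_i\Big[\gamma_i\bigotimes_j\tl_i(\psi_j)
+\sum_j\tl_i(\psi_1)\otimes\cdots\otimes\beta_i(\psi_j)\otimes\cdots\otimes\tl_i(\psi_n)\Big]=0\,.$$
The $\tl_m$ form a basis of $V_L^*[[z]]$, so we can write
$\beta_i=\sum_m\beta_{im}(z)\tl_m$. For $n\ge3$, comparison of coefficients gives
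$\beta_{im}=0$ for $m\ne i$, and $\gamma_i+\sum_j\beta_{ii}(\psi_j)=0$. Taking
$n=3$ and $n=4$, we find $\beta_i=0$ and $\gamma_i=0$. The first equation is
\eqref{ric}. The second is $\tl=\epsilon-z\theta$, because
$p_{1*}\mathsf K^{k+1}=\kappa_k^\circ$ and $p_{1*}\mathsf K=2G-2$.
\end{proof}

Set
$$Y^i_{a,b}=a\bullet b-a_i\,b-b_i\,a\,.$$
Substituting $\tl=\epsilon-z\theta$ in \eqref{ric}, we obtain
\begin{equation}\label{Yeq}
\theta(Y^i_{a,b})=\d_ab_i-z\big(\theta(a)\theta(b)+\d_a\theta(b)\big)
\end{equation}
for constant $b$. For $a=e_i$ we have $Y^i_{a,b}=-b$, so
\begin{equation}\label{rec}
\theta_{k+1}(b)=\d_{e_i}\theta_k(b)+\sum_{j=0}^k\theta_j(e_i)\,\theta_{k-j}(b)\,.
\end{equation}

\section{Invariant divisors}\label{inv}

\begin{proposition}\label{invprop}
Along an invariant divisor, every index is tame.
\end{proposition}

The proof occupies this section. Put $w_i(z)=v_i(\sigma_iz)$.

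\subsection{Consequences of genus 0}

Here $\|b\|=|b|$ for all $b$, so $\|e_i\|\le|\sigma_i|^{-1}$. By \eqref{der1},
$|\theta_0|\le1$. Induction using \eqref{rec} gives
$|\theta_k|\le|\sigma_i|^{-k}$. Therefore
\begin{equation}\label{lt}
\tl_i(\sigma_iz)=\epsilon_i+\sigma_i\sum_{m\ge1}\varphi_{i,m}z^m
\qquad\text{with }|\varphi_{i,m}|\le1 .
\end{equation}
It remains to prove that $w_i$ is integral. By \eqref{symp} and \eqref{lt},
$$\frac1{w_i(z)w_i(-z)}=\frac1{\sigma_i}\,\eta^{-1}\big(\tl_i(\sigma_iz),\tl_i(-\sigma_iz)\big)$$
is an integral series with constant term 1. Hence
\begin{equation}\label{even}
w_i(z)\,w_i(-z)\ \text{ is integral.}
\end{equation}

\subsection{A change of variables}\label{change}

Define a linear operator by $\Bo(z^n)=x^n/(2n+1)!!$. To a series $w(z)$ with
$w(0)=1$ we attach the series $x(s)=s+\cdots$ inverse to
$$s=x\cdot\big(\Bo w(x)\big)^2,$$
and we write $x'(s)=\sum_{n\ge0}\xi_ns^n$, with $\xi_0=1$. The coefficient $w_n$
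is a polynomial over $\Q$ in $\xi_1,\ldots,\xi_n$, homogeneous of weight $n$ when
$\xi_j$ has weight $j$.

\begin{lemma}\label{modp}
Over a field of characteristic $0$, suppose that $x(s)$ is a polynomial and that
$w(z)w(-z)=1$. Then $x(s)=s$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the ring generated over $\Z[\frac12]$ by the coefficients of
$x(s)$. The inverse series $s(x)$ and the square root $\Bo w=\sqrt{s/x}$ have
coefficients in $\Lambda$. Thus $w_n\in(2n+1)!!\,\Lambda$.

Since $\Lambda$ is finitely generated, its quotient by a maximal ideal is a
finite field of odd characteristic. There $w$ reduces to a \emph{polynomial}
$\overline w$ with $\overline w(z)\overline w(-z)=1$, which forces
$\overline w=1$. The maximal ideals of a finitely generated domain have zero
intersection, so $w=1$.
\end{proof}

We will also need the series $y_m=\Bo(z^mw)/\Bo w$, viewed as functions of $s$.

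\begin{lemma}\label{prod}
The coefficient of $s^n$ in $x'y_m$ is a rational linear combination of products
$\xi_{n_0}\cdots\xi_{n_m}$ with $n_0+\cdots+n_m=n-m$.
\end{lemma}

\begin{proof}
The series $W_m=\sqrt x\,\Bo(z^mw)=\sqrt s\,y_m$ satisfy
$2\,dW_{m+1}/dx=W_m$. In terms of $s$, this says
$$y_{m+1}+2s\,y_{m+1}'=s\,x'y_m\,.$$
The claim follows by induction from $y_0=1$.
\end{proof}

\subsection{Faber's intersection numbers}

For $g\ge2$ and positive integers $k_j$ with sum $g-2+n$, we have
\begin{equation}\label{faber}
\int_{\oM_{g,n}}\lambda_g\lambda_{g-1}\,\psi_1^{k_1}\cdots\psi_n^{k_n}
=C_g\,\frac{(2g-3+n)!}{\prod_j(2k_j-1)!!}\,,
\end{equation}
where $C_g\in\Q$ is nonzero. This was conjectured by Faber \cite{Fab} and proved
in \cite{GP,Giv}. Recall also that
$$\exp\big(-\{\log v\}_\kappa\big)=\sum_{m\ge0}\frac1{m!}\,p_{m*}\prod_{j=n+1}^{n+m}\psi_j\big(1-v(\psi_j)\big).$$
The class $\lambda_g\lambda_{g-1}$ vanishes on the boundary of $\oM_{g,1}$, so only
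\eqref{formal} contributes to the following integral. Applying \eqref{faber} and
summing the binomial series in $1-\Bo v_i$, we find
$$\int_{\oM_{g,1}}\lambda_g\lambda_{g-1}\psi_1\,\Omega_{g,1}(a)
=C_g(2g-2)!\,\sum_i\sigma_i^{g-1}\,[x^{g-2}]\,\frac{\Bo\big(\ell_i(a)\big)}{(\Bo v_i)^{2g-1}}\,.$$
The left side is integral whenever $a$ is. In the $i$th term, replace $x$ by
$\sigma_ix$ and use the residue identity
$$[x^{g-2}]\,\frac{h}{(\Bo w_i)^{2g-2}}=\operatorname{Res}\,h\,s^{1-g}\,dx=[s^{g-2}]\,h\,x_i'(s)\,.$$
Here $x_i(s)$, $\xi_{i,n}$, and $y_{i,m}$ are attached to $w_i$ as in
Section~\ref{change}. By \eqref{lt}, we conclude that
$$\sum_i\sigma_i\,x_i'(s)\Big(a_i+\sigma_i\sum_{m\ge1}\varphi_{i,m}(a)\,y_{i,m}(s)\Big)$$
is an integral series in $s$. For the integral vector $a=\sigma_je_j$, this gives
\begin{equation}\label{system}
\sigma_j^2\,x_j'+\sum_i\sum_{m\ge1}\varphi_{i,m}(\sigma_je_j)\,\sigma_i^2\,x_i'\,y_{i,m}\quad\text{is integral.}
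\end{equation}

\subsection{Proof of Proposition \ref{invprop}}

It suffices to show that all $\xi_{i,n}$ are integral. Suppose
$|\xi_{i_*,n_*}|>1$, and put $\rho_*=|\xi_{i_*,n_*}|^{-1/n_*}<1$. Choose
$M\ge n_*$ so large that
$$\rho_*^{\,\log_2(M+1)}<\min_i|\sigma_i|^2 .$$
Let $\rho\le\rho_*$ be the largest number such that $|\xi_{i,n}|\rho^n\le1$ for
all $i$ and all $n\le M$. We claim that for all $j$ and $n$,
\begin{equation}\label{decay}
|\sigma_j^2\,\xi_{j,n}|\,\rho^n\le\rho^{\log_2(n+1)} .
\end{equation}
For $n>M$, the bound \eqref{decay} implies $|\xi_{j,n}|\rho^n<1$.

The claim is clear for $n=0$. Assume it for all indices below $n$. Then also
$|\xi_{i,n'}|\rho^{n'}\le1$ for all $i$ and all $n'<n$. By \eqref{system} and
Lemma~\ref{prod}, $\sigma_j^2\xi_{j,n}$ is the sum of an integral element and of
integral multiples of products
$$\sigma_i^2\,\xi_{i,n_0}\cdots\xi_{i,n_m}\,,\qquad m\ge1,\qquad\sum_r(n_r+1)=n+1 .$$
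The integral element satisfies the bound because $n\ge\log_2(n+1)$. In each
product, some index has $n_r+1\ge(n+1)/(m+1)$. Apply \eqref{decay} to
$\sigma_i^2\xi_{i,n_r}$ and the bound $1$ to the other factors. After
multiplication by $\rho^n$, the absolute value of the product is at most
$$\rho^m\rho^{\log_2(n+1)-\log_2(m+1)}\le\rho^{\log_2(n+1)} .$$
This proves \eqref{decay}.

By the choice of $\rho$, there are $i$ and $1\le n\le M$ with
$|\xi_{i,n}|\rho^n=1$. Choose $r\in L$ with $|r|=\rho$. The series $w_i(rz)$ is
integral, since it corresponds to the integral sequence $r^{n'}\xi_{i,n'}$. Let
$\overline w\in k[[z]]$ be its reduction. The series $\overline x(s)$ attached
to $\overline w$ is a polynomial by \eqref{decay}, and $\overline x(s)\ne s$. On
the other hand, $\overline w(z)\overline w(-z)=1$ by \eqref{even}, because
$|r|<1$. This contradicts Lemma~\ref{modp}. \qed

\section{Transverse divisors}\label{trans}

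We now assume that $\nu\not\equiv0$ modulo $t$.

\subsection{A criterion for tameness}

\begin{lemma}\label{crit}
If $|\sigma_i|\le|t|$ and $|\nu(\sigma_ie_i)|\le|t|$, then $i$ is tame.
\end{lemma}

\begin{proof}
The second hypothesis gives $\|e_i\|\le|\sigma_i|^{-1}$. Fix a constant vector $b$
for which $\nu(b)$ is a unit. Let $k\ge0$, and suppose $|c_j|\le|\sigma_i|^{-j}$
for $1\le j\le k$. By \eqref{der1},
$$|\theta_j(b')|\le\|b'\|\,|\sigma_i|^{-j}\qquad\text{for all }b'\in V_L\text{ and }0\le j\le k .$$
Then \eqref{rec} yields $|\d_bc_{k+1}|\le|t|^{-1}|\sigma_i|^{-k-1}$. If
$|c_{k+1}|>1$, we have $|\d_bc_{k+1}|=|c_{k+1}/t|$ by \eqref{der2}. In either
case $|c_{k+1}|\le|\sigma_i|^{-k-1}$.

So $v(\sigma_iz)$ is integral. Moreover
$|\theta_k|\le|t|^{-1}|\sigma_i|^{-k}\le|\sigma_i|^{-k-1}$, so $\tl(\sigma_iz)$ is
integral by Lemma~\ref{ode}.
\end{proof}

\subsection{Derivations of the spectral cover}

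We adjoin a unit to $V_\D$. Add an index $0$ with $\epsilon_0=0$, and set
$$\cA=\big\{(f+c_i)_{0\le i\le N}\ :\ f\in\D,\ c\in V_\D\big\}\subset L^{N+1}.$$
In this subsection and the next, $c_i$ means $\epsilon_i(c)$. The ring $\cA$ is a
reduced, finite, free $\D$-algebra. It is therefore a product of complete local
rings of dimension one, each supported on a subset of the indices.

\begin{lemma}\label{deriv}
For $a,b\in V_\D$, the derivation $\mathsf Y_{a,b}$ of $L^{N+1}$ which acts by
$\d_{Y^i_{a,b}}$ on the $i$th factor preserves $\cA$.
\end{lemma}

\begin{proof}
By bilinearity, we may take $a$ and $b$ constant. For $f\in\D$,
$$\d_{Y^i_{a,b}}f=\d_{a\bullet b}f-a_i\,\d_bf-b_i\,\d_af\,,$$
and these are the components of an element of $\cA$.

Let $c$ be constant. By the constant term of \eqref{Yeq}, the bilinear form
defined on constant vectors by $H_i(c,b)=\d_cb_i$ is symmetric. Applying $\d_c$
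to $(a\bullet b)_i=a_ib_i$ gives
$H_i(c,Y^i_{a,b})=-\big(\d_c(a\bullet b)\big)_i$. By symmetry,
$$\d_{Y^i_{a,b}}c_i=-\big(\d_c(a\bullet b)\big)_i\,,$$
which again defines an element of $\cA$.
\end{proof}

We will use Zariski's lemma \cite[Lemma 4]{Zar}. If a derivation of a complete
Noetherian local $\Q$-algebra sends an element $u$ of the maximal ideal to a
unit, then the algebra is a power series ring in $u$ over the kernel of the
derivation. If the algebra is reduced of dimension one, it is then a discrete
valuation ring with uniformizer $u$.

\subsection{The dichotomy}

\begin{definition}
A \emph{double point of order $m\ge1$} is a decomposition of algebras
$V_\D=V'\times V''$, where $V'$ has a basis $e',a$ such that $e'$ is the unit of
$V'$ and
$$a\bullet a=y^2e',\qquad|y^2|=|t|^m,\qquad\nu(a)=1,\qquad|\nu(e')|<1 .$$
The two indices belonging to $V'$ are denoted by $\pm$, with $a_\pm=\pm y$.
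\end{definition}

\begin{proposition}\label{dich}
Along a transverse divisor, every index $i\ge1$ is tame or belongs to a double
point.
\end{proposition}

\begin{proof}
Let $\cA'$ be the local factor of $\cA$ containing the index $i$, with maximal
ideal $\mathfrak q$. Consider the bilinear form
$$Q(b,c)=\nu(Y^i_{b,c})=\nu(b\bullet c)-b_i\,\nu(c)-c_i\,\nu(b)\,,$$
the $i$th component of $\mathsf Y_{b,c}(t)$. Choose $a\in V_\D$ with $\nu(a)=1$.
The formulas for $Q(a,a)$ and $Q(a,b)$ show that
\begin{equation}\label{close}
\text{for every $b\in V_\D$, the element $b_i$ is within distance $|Q|$ of $\D$.}
\end{equation}

\smallskip
\noindent\emph{Case 1: some $\mathsf Y_{b,c}$ does not preserve $\mathfrak q$.}
Then $\cA'$ is a discrete valuation ring, totally ramified of some degree $e$
over $\D$. It does not contain the index $0$: otherwise it would surject onto
$\D$ with nonzero kernel. Hence $\cA'$ is a direct factor of $V_\D$.

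If $e=1$, then $e_i$ is integral, so $|\sigma_i|=1$ and $i$ is tame. Suppose
$e\ge2$. Every derivation of $\cA'$ sends $t$ to an element of order at least
$1-1/e$, so $|Q|\le|t|^{1-1/e}$. A uniformizer of $\cA'$ has distance $|t|^{1/e}$
from $\D$, so \eqref{close} forces $e=2$. Thus $i$ belongs to a local direct
factor of rank 2, and $|Q|<1$.

\smallskip
\noindent\emph{Case 2: every $\mathsf Y_{b,c}$ preserves $\mathfrak q$.}
We claim that $|Q|\le|t|$. Otherwise some $Q(b,c)$ has order $q$ with $0<q<1$. By
\eqref{der2}, $\d_{Y^i_{b,c}}$ then lowers every nonzero order by exactly $1-q$.
Applying it repeatedly to $t$, we reach an element of order at most $0$. This is
impossible, since all iterates of $\mathsf Y_{b,c}$ keep $t$ in $\mathfrak q$.

As $Q(a,\sigma_ie_i)=-\sigma_i$, we get $|\sigma_i|\le|t|$. By \eqref{close}, the
element $\nu(\sigma_ie_i)=\epsilon_i(\eta^{-1}\nu)$ is a unit or has absolute
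value at most $|t|$. In the second case, $i$ is tame by Lemma~\ref{crit}.

Suppose it is a unit. Since $|Q|<1$, the reductions of $\epsilon_i$ and $\nu$
define an algebra homomorphism
$$V_k\to k[\varepsilon]/\varepsilon^2,\qquad b\mapsto\overline\epsilon_i(b)+\varepsilon\,\overline\nu(b)\,.$$
We have $\eta^{-1}(\overline\epsilon_i,\overline\epsilon_i)=0$ and
$\eta^{-1}(\overline\epsilon_i,\overline\nu)\ne0$, so the two covectors span a
nondegenerate plane. The homomorphism is therefore surjective, and its kernel $I$
satisfies $V_k=I^\perp\oplus I$. Both summands are ideals. Lifting the unit of
$I^\perp$ to an idempotent of $V_\D$, we find again that $i$ belongs to a local
direct factor of rank 2, with $|Q|<1$.

\smallskip
It remains to check that such a factor $V'$, with complement $V''$, is a double
point. Let $e'$ be its unit. We have $Q(e',b)=-\nu(b)$ for $b=e'$ and for all
$b\in V''$. So $\nu$ vanishes modulo $t$ on $e'$ and on $V''$. It must then take a
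unit value on a traceless generator of $V'$, which we rescale to obtain $a$.
\end{proof}

\section{Double points}\label{double}

\subsection{Genus 1}

\begin{proposition}\label{simple}
Every double point has order $1$.
\end{proposition}

\begin{proof}
Let $j\ge1$ be an index other than $\pm$. Then $\nu(Y^j_{e',a})=\nu(a)=1$. By
Zariski's lemma, the local factor of $\cA$ at $j$ is a discrete valuation ring
with uniformizer $t$, so it equals $\D$. Hence $\sigma_j$ is a unit of $\D$, and
$\theta_{j,0}$ is integral. Also $a_j=0$.

Two stable graphs contribute to $\Omega_{1,1}=(RT\omega)_{1,1}$. They give
\begin{equation}\label{g1}
\int_{\oM_{1,1}}\Omega_{1,1}(a)=\sum_i\Big[-\frac1{24}\,\theta_{i,0}(a)
-\frac{a_i}2\big(c_{i,1}-\theta_{i,0}(e_i)\big)\Big],
\end{equation}
where we have used that the linear coefficient of $\ell_i$ is
$c_{i,1}\epsilon_i-\theta_{i,0}$. The left side is integral, and so are the terms
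with $i\ne\pm$.

We compute the leading parts of the two remaining terms. Let
$e=e_\pm=\frac12(e'\pm a/y)$. Since $\eta$ is unimodular on $V'$, the element
$\eta(e',a)$ is a unit, so $\sigma_\pm=\eta(e',e)^{-1}$ has order $m/2$. Moreover
$a_\pm\nu(e)\approx\frac12$. Let $b$ be a constant vector with $\nu(b)$ a unit.
By \eqref{der2},
$$\theta_0(a)\approx-\frac m{4t}\,,\qquad\theta_0(b)\approx-\frac{m\,\nu(b)}{4t}\,,\qquad
\theta_0(e)\approx-\frac{m\,\nu(e)}{4t}\,.$$
By \eqref{rec} and \eqref{der2},
$$\d_bc_1=\theta_1(b)\approx\frac{m(m+4)}{16}\,\frac{\nu(e)\nu(b)}{t^2}\,.$$
So $|c_1|>1$ by \eqref{der1}, and \eqref{der2} shows that $c_1$ has order
$-1-m/2$, with
$$c_1\approx-\frac{m(m+4)}{8(m+2)}\,\frac{\nu(e)}t\,,\qquad
c_1-\theta_0(e)\approx\frac{m^2}{8(m+2)}\,\frac{\nu(e)}t\,.$$
After multiplication by $t$, the right side of \eqref{g1} reduces to
$$\frac m{48}-\frac{m^2}{16(m+2)}=\frac{m(1-m)}{24(m+2)}\,.$$
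This must vanish, so $m=1$.
\end{proof}

\subsection{The series $\B_0$ and $\B_1$}

Fix a double point, now known to have order 1. By Zariski's lemma, we can write
$\D=k[[t]]$ in such a way that $\d_{a+e'}=u\,d/dt$ with $u$ a unit. Define a
uniformizer $\phi$ and a unit $h$ by
$$\tfrac23\,\phi^{3/2}=\int\frac yu\,dt\,,\qquad h=(\d_{a+e'}\phi)^{-1}.$$
The vector $b=h(a+e')\in V'$ satisfies
$$\d_b=\frac d{d\phi}\,,\qquad b_+=h+\phi^{1/2}.$$
Write $\d=\d_b$, and let $M_b$ be multiplication by $b$. Put
$\widehat v=\sigma_+^{-1/2}v_+$ and $\widehat\ell=\sigma_+^{-1/2}\ell_+$. By
Section~\ref{stable}, their coefficients lie in $\phi^{-1/4}k((\phi^{1/2}))$.
Lemma~\ref{ode} gives
\begin{equation}\label{hat}
\widehat\ell\circ M_b=(h+\phi^{1/2}-z\d)\,\widehat\ell\,,\qquad
\widehat\ell(b)=(h+\phi^{1/2}-z\d)\,\widehat v\,,
\end{equation}
where $\d$ acts on coordinates in a constant basis.

Set $T=z/(576\,\phi^{3/2})$ and
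$$E_0=\phi^{-1/4}\B_0(T)\,,\qquad E_1=\phi^{1/4}\B_1(T)\,.$$
The ratio of the coefficients of $T^{m+1}$ and $T^m$ in $\B_0$ is
$-12(6m+1)(6m+5)/(m+1)$. From this one checks
$$\B_1=\B_0+144\,T(\B_0+6T\B_0')\,,\qquad\B_0=\B_1-144\,T(\B_1-6T\B_1')\,.$$
Equivalently,
\begin{equation}\label{airy}
(\phi^{1/2}-z\d)(E_0,E_1)=(E_0,E_1)\,J\,,\qquad J=\begin{pmatrix}0&\phi\\1&0\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lattice}
The series $\widehat v$, and the series $\widehat\ell(c)$ for $c\in V_\D$, lie in
$\D[[z]]E_0+\D[[z]]E_1$. In $\widehat v$, the constant term of the coefficient of
$E_0$ is a unit.
\end{lemma}

\begin{proof}
The pair $E_0,E_1$ is a basis of $\phi^{-1/4}k((\phi^{1/2}))[[z]]$ over
$k((\phi))[[z]]$. Write
$$\widehat\ell=(E_0,E_1)\sum_{n\ge0}S_nz^n,\qquad S_n:V_\D\to k((\phi))^2 .$$
Let $\mathcal T(X)=(h+J)X-XM_b$. By \eqref{hat} and \eqref{airy},
$$\mathcal TS_0=0\,,\qquad\mathcal TS_{n+1}=\d S_n\,.$$
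Identify $\D^2$ with $\D[\phi^{1/2}]$. Then $S_0$ is $\epsilon_+$ multiplied by the
unit $\phi^{1/4}\sigma_+^{-1/2}$. So $S_0$ kills $V''$ and maps $V'$
isomorphically onto $\D^2$. Let $S_0^{-1}:\D^2\to V'$ be the inverse.

On $\mathrm{Hom}(V'',\D^2)$, the operator $\mathcal T=h+J$ is invertible. On
$\mathrm{Hom}(V',\D^2)\cong\mathrm{End}(\D^2)$, it is the commutator with $J$.
The matrix $J$ is not scalar modulo $\phi$. Therefore, over $\D$ as well as over
$k((\phi))$, the kernel of $\mathcal T$ is spanned by $S_0$ and $JS_0$, and its
image is cut out by
\begin{equation}\label{traces}
\tr(XS_0^{-1})=\tr(JXS_0^{-1})=0\,.
\end{equation}

Suppose $S_{n-1}$ is integral. Then $\d S_{n-1}$ is integral and satisfies
\eqref{traces}. Hence $S_n=X+(\alpha+\beta J)S_0$, with $X$ integral and
$\alpha,\beta\in k((\phi))$. Both $\d S_n$ and $\d S_0$ satisfy \eqref{traces},
and $J^2=\phi$. It follows that
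$$\tr\big(\d(\alpha+\beta J)\big)=2\,\d\alpha\qquad\text{and}\qquad
\tr\big(J\,\d(\alpha+\beta J)\big)=2\phi\,\d\beta+\beta$$
are integral. Neither $\alpha$ nor $\beta$ can then have a pole, so $S_n$ is
integral.

Finally, write $\widehat v=(E_0,E_1)P$. By \eqref{hat},
$(h+J-z\d)P=\sum S_n(b)z^n$. Since $h+J$ is invertible over $\D$, the vector $P$
is integral. Its constant term represents the unit $\phi^{1/4}\sigma_+^{-1/2}$ of
$\D[\phi^{1/2}]$, so its first entry is a unit.
\end{proof}

\begin{proposition}\label{fzprop}
At a double point, the degree $d$ part of
$\R^{(+)}_{g,n}(\mathbf a)+\R^{(-)}_{g,n}(\mathbf a)$ is integral modulo
$\FZ^d_{g,n}\otimes L$.
\end{proposition}

\begin{proof}
Since $\kappa_0=2g-2+n$, we can rewrite \eqref{formal} as
$$\R^{(+)}_{g,n}(\mathbf a)=\widehat v(0)^{-\kappa_0}\exp\big(-\{\log v_+\}_\kappa\big)\prod_j\widehat\ell(\psi_j)(a^j)\,.$$
Substitute $z=576\,\phi^{3/2}T$ in Lemma~\ref{lattice}. We obtain
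$$\widehat v=u_0\,\phi^{-1/4}\,\Psi(T)\,,\qquad
\widehat\ell(a^j)=\phi^{-1/4}\sum_mq_{j,m}\C_m(T)\,,$$
where $u_0$ is a unit of $\D$, and the coefficients $p_m$ of $\Psi$ and $q_{j,m}$
lie in $\phi^{m/2}\D$. The degree $d$ part of $\R^{(+)}_{g,n}(\mathbf a)$ is
therefore a convergent sum
$$\sum_{A,\mu}f_{A,\mu}\;\phi^{(g-1+|A|+|\mu|-3d)/2}\;\mathsf F^d_{g,A,\mu}\,,\qquad f_{A,\mu}\in\D\,.$$
By \eqref{extract}, $\R^{(-)}_{g,n}(\mathbf a)$ is its conjugate under
$\phi^{1/2}\mapsto-\phi^{1/2}$. Adding the two removes the terms whose exponent
is not an integer. The terms whose exponent is a negative integer lie in
$\FZ^d_{g,n}\otimes L$ by definition.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d\le g-1$, and let $\Phi:\mathsf S^d_n\to\Q$ be a linear map vanishing on
$\FZ^d_{g,n}$. By Section~\ref{reduction}, it suffices to show that
$\Phi(\R^d_{g,n}(\mathbf a))$ is integral at each prime of height one in
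$\widehat B$. By Propositions~\ref{invprop} and~\ref{dich}, every index which
does not belong to a double point is tame. Its contribution is integral by
\eqref{tame}. The contribution of a double point is integral by
Proposition~\ref{fzprop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Take for $t$ a uniformizer of $B$. This divisor is invariant, and $V_k$ is the
generic quantum algebra of $\overline\Omega$. If some $\sigma_i$ were a unit,
$e_i$ would reduce to an idempotent spanning a direct factor $k$ of $V_k$. So
$|\sigma_i|<1$ for all $i$. By Proposition~\ref{invprop} and \eqref{tame}, the
restriction of $\Omega_{g,n}$ to $\cM_{g,n}$ is divisible by $t$ in degrees
$d\le g-2$. It is tautological, so it vanishes in degrees $d\ge g$. Now set $t=0$
and $\tau=0$.
\end{proof}

\subsection{Examples}

\begin{example}
Let a torus of rank $r$ act on a nonsingular projective variety $X$ with finitely
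many fixed points. Its equivariant Gromov--Witten theory, with curves weighted by
their degree against an ample class, is a CohFT over
$\Q[\lambda_1,\ldots,\lambda_r][[q]]$. By localization at $q=0$, it is generically
semisimple. Theorem~\ref{main} applies to this family and to its shift. So the
relations on $\cM_{g,n}$ obtained by cancelling poles, whether in the equivariant
or in the quantum parameters, are Faber--Zagier relations in degrees $d\le g-1$.
We need neither a mirror for $X$ nor semisimplicity of its ordinary quantum
cohomology.
\end{example}

\begin{example}
For the degree 0 equivariant theory of $\mathbb P^1$ over $\Q[[\lambda]]$, we have
$\sigma_\pm=\pm\lambda$. Mumford's formula for the Hodge bundle gives
$$\log v_\pm=\sum_{k\ge1}\frac{b_{2k}}{2k(2k-1)}\Big(\frac z{\sigma_\pm}\Big)^{2k-1},$$
where $b_{2k}$ are the Bernoulli numbers. The limit at $\lambda=0$ is nowhere
semisimple, and $|c_k|=|\sigma_\pm|^{-k}$ for all odd $k$. The bound of
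Proposition~\ref{invprop} is therefore sharp.
\end{example}

\subsection{Some concluding remarks}

Normality of the base is what separates Theorem~\ref{main} from the prediction
of the Faber--Zagier conjecture. If the relations $\FZ^d_{g,n}$ are complete in
cohomology, then the conclusion holds over every base, normal or not, for
theories with unit. Our argument examines one divisor at a time and cannot see
the difference between a ring and its normalization. Any counterexample to the
conjecture must thus be invisible to all one-parameter degenerations of
semisimple theories.

The argument does not extend as it stands to $\oM_{g,n}$. For a tame index, a
vertex of genus $h$ can still carry poles in degrees $h$ and above, and these
interact with the edge terms. I do not know whether such poles can produce a
relation outside Pixton's ideal, such as the one found in \cite{CKPPPS}.

\end{document}
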